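# From particles to invasion shapes: Huygens' principle for the field-road exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add reproduction to the field-road exclusion process of Alfaro, Mourragui and Tréton and determine the region that it invades. With $N$ sites per unit length, the density follows the Fisher-KPP field-road system up to times of order $\log N$. For fixed large $N$ and $t\to\infty$, the occupied set divided by $t$ is, up to $o(\log^{-2}N)$, the convex hull of a half-ball and a disc of the road. The two radii are the KPP speed and the road-enhanced speed, each lowered by an explicit Brunet–Derrida term. The acceleration by the road is thus a true property of the particles. However, in the plane, whenever the road accelerates, this hull is strictly smaller than the invasion shape of the PDE. The PDE then overestimates oblique spreading speeds at leading order, however large the population.

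**MSC2020:** 60K35, 82C22, 35K57, 92D25.

## 1. Introduction

This paper determines how fast, and in which directions, a finite population spreads along and away from a road. Alfaro, Mourragui and Tréton [1] constructed an exclusion process whose hydrodynamic limit is the purely diffusive field-road system. The interest of that system comes from what happens when individuals reproduce, since the road then speeds up the invasion and changes its shape. We add births to the process of [1] and test these two predictions on the particles. The first is confirmed, with its sharp finite-size correction. The second is not.

### 1.1. The field-road model and its invasion shape

The model of Berestycki, Roquejoffre and Rossi [3] reads, for $x\in\mathbb R^{p-1}$ and $y>0$,
$$
\partial_tv=d\Delta v+rv(1-v),\qquad -d\,\partial_yv|_{y=0}=\alpha(u-v|_{y=0}),\qquad \partial_tu=D\Delta_xu+\alpha(v|_{y=0}-u).\tag{1.1}
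$$
As in [1], the two exchange coefficients have been made equal by rescaling.

Let $p=2$ and take nonzero, compactly supported data. Without a road, the spreading speed is $c_K=2\sqrt{dr}$. Along the road it is a number $c_*$, equal to $c_K$ if $D\le 2d$ and larger if $D>2d$ [3].

Huygens' principle suggests that the population travels at speed $c_*$ on the road and at speed $c_K$ in the field. It would then fill $t\mathcal H$, where $\mathcal H$ is the convex hull of the half-disc of radius $c_K$ and the segment $[-c_*,c_*]\times\{0\}$. The main theorem of [4] shows that (1.1) does better:

> There is a compact convex set $\mathcal W$ such that $v(t,tz)\to1$ locally uniformly in the interior of $\mathcal W$, and $v(t,tz)\to0$ outside $\mathcal W$. Moreover $\mathcal W\supset\mathcal H$, and the inclusion is strict if $D>2d$.

A Hamilton–Jacobi description of $\mathcal W$ is given in [12]. Informally, the best route runs along the road faster than $c_*$, where the solution is exponentially small, and makes up the loss by growth in the field. A finite population cannot sustain such small densities.

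### 1.2. Interacting particle systems and finite population effects

Reaction-diffusion equations were derived from exclusion processes with births in [8, 9]. On the line, the speed of such a process converges to the KPP speed [6]. Brunet and Derrida [7] predicted a correction of order $\log^{-2}$ of the population size. It was proved for branching-selection systems in [2] and for the noisy KPP equation in [15]. These speed results are one-dimensional, and the PDE is correct in them at leading order.

The closest precedent for a leading-order discrepancy is the work of Maillard, Raoul and Tourniaire [14]. For a one-dimensional branching model in a slowly varying environment, they show that the limits of large population and large scale do not commute. Related anomalies occur for reducible multitype branching walks [5]. We know of no earlier result on the spreading of a field-road particle system.

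Several ideas below are borrowed. The union bound over points from which a path stays above a line follows [2], and the strip estimate follows [10]. Complex exponents were used to build subsolutions in [3, 7]. The comparison of stirred and independent particles is Liggett's [13, Chapter VIII].

## 2. Notations and main results

### 2.1. Sets and related notations

Fix $p\ge2$ and $d,D,\alpha,r>0$. Points are written $z=(x,y)$, and $y$ is the height. The lattice is
$$V_N=N^{-1}(\mathbb Z^{p-1}\times\mathbb Z_{\ge0}).$$
The *road* is $\{y=0\}$, the *field* is $\{y>0\}$, and the *floor* is the field layer $\{y=1/N\}$. We write $z\sim z'$ for nearest neighbours, $f(A)=\sum_{a\in A}f(a)$, and $L=\log N$. The integer $N$ is always large. Constants $c,C>0$ do not depend on $N$ unless we say so.

### 2.2. Description of the microscopic model

The process $\eta_t\in\{0,1\}^{V_N}$ has the following transitions.

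- *Diffusion.* Neighbouring field sites swap their values at rate $dN^2$. Neighbouring road sites do so at rate $DN^2$.
- *Exchanges.* A floor site copies the road site below it at rate $\alpha N$. A road site copies the floor site above it at rate $\alpha$.
- *Births.* For each ordered pair $z\sim z'$ of field sites, $\eta(z)$ is replaced by $\max(\eta(z),\eta(z'))$ at rate $r/(2p)$.

The first two items are the dynamics of [1], placed on a half-space. The population *survives* if $\eta_t\not\equiv0$ for all $t$.

### 2.3. Macroscopic speeds and shapes

For $s>\max(d\lambda^2+r,\,D\lambda^2-\alpha)$, set
$$m(\lambda,s)=\frac{\alpha^2}{\big(\alpha+\sqrt{d(s-d\lambda^2-r)}\big)(\alpha+s-D\lambda^2)}.$$
When $(D-d)\lambda^2>r$, the equation $m(\lambda,s)=1$ has a unique root $s=\Lambda(\lambda)$. This is the dispersion relation of [3]. If $D>2d$, then $c_*=\min_\lambda\Lambda(\lambda)/\lambda$, and the minimum is attained at a point $\lambda_*$ with $\Lambda''(\lambda_*)>0$ (see subsection 3.3). Put
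$$\kappa_f=\frac{\pi^2\sqrt{dr}}{p^2},\qquad \kappa_r=\frac{\pi^2\lambda_*\Lambda''(\lambda_*)}{2(p-1)^2}.$$
If $D\le2d$, put instead $c_*=c_K$ and $\kappa_r=\kappa_f$. Finally, define
$$\mathcal H(\sigma_1,\sigma_2)=\operatorname{conv}\big(\{|z|\le\sigma_1,\ y\ge0\}\cup\{|x|\le\sigma_2,\ y=0\}\big),$$
$$\mathcal H=\mathcal H(c_K,c_*),\qquad \mathcal H_N=\mathcal H\Big(c_K-\frac{\kappa_f}{L^2},\ c_*-\frac{\kappa_r}{L^2}\Big).$$

### 2.4. Main results

Let $v_0$ be smooth, nonzero, $[0,1]$-valued and compactly supported in $\{y>0\}$, and let $u_0=0$. The bounded solution of (1.1) takes values in $[0,1]$. By Schauder estimates, its derivatives up to order three are bounded. Let $\rho(t,z)$ equal $v$ in the field and $u$ on the road.

**Theorem 2.1 (Hydrodynamic limit).** *Let $\eta_0$ be a product of Bernoulli variables with means $\rho(0,z)$. For all $t\ge0$ and $z\ne z'$,*
$$|\mathbb E\eta_t(z)-\rho(t,z)|+|\operatorname{Cov}(\eta_t(z),\eta_t(z'))|\le Ce^{Ct}N^{-1/(2p)}.$$

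The next statement is the main result.

**Theorem 2.2 (Invasion shape).** *Let $D\neq2d$ and $\varepsilon>0$. There is $N_0$ such that the following holds for $N\ge N_0$ and every nonzero initial configuration with finitely many particles. The population survives with positive probability. Almost surely on survival, for all large $t$,*
$$\Big(1-\frac{\varepsilon}{L^2}\Big)t\,\mathcal H_N\cap V_N\ \subset\ \{z:\eta_t(z)=1\}\ \subset\ \Big(1+\frac{\varepsilon}{L^2}\Big)t\,\mathcal H_N.$$
*For $D=2d$ the same holds, with $\varepsilon$ replaced by a constant $C$ on the right.*

**Theorem 2.3 (Breakdown of the field-road model).** *Let $p=2$ and $D>2d$, and take $\eta_0$ as in Theorem 2.1. Let $z$ belong to the nonempty open set $\operatorname{int}\mathcal W\setminus\mathcal H$. Let $\rho_N$ be the fraction of occupied sites at time $t_N$ in the unit ball centred at $t_Nz$. There are $c,C>0$ such that:*

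1. *if $t_N\to\infty$ and $t_N\le c\log N$, then $\rho_N\to1$ in probability;*
2. *if $t_N\ge C\log N$, then $\mathbb P(\rho_N=0)\to1$.*

**Remark 2.4.** The factors $p^2$ and $(p-1)^2$ in the corrections count sites: there are $N^p$ per unit volume of field and $N^{p-1}$ per unit of road. Theorem 2.2 traps every limit point of the rescaled occupied set. We do not prove that this set converges at fixed $N$.

### 2.5. The steps to prove Theorem 2.2 and organisation of the paper

Section 3 describes the process through ancestral paths and proves Theorem 2.1. Section 4 shows that, with high probability, *every* piece of path in a large box obeys the speed limit of the medium in which it travels, up to an error $O(L)$. This forbids the routes that produce $\mathcal W$, and yields the outer bound and Theorem 2.3. Section 5 builds paths that attain these speeds, then joins them to the initial population. The moment estimates are proved in the Appendix.

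## 3. Duality and hydrodynamic limit

### 3.1. Paths and their moments

Realise the transitions by Poisson marks and reverse time. A *path* moves as follows.

- It follows every swap at its site.
- When its site copies another one, it jumps to the copied site. This is an *entrance* to the road (rate $\alpha N$) or an *exit* from it (rate $\alpha$).
- At a birth into its site, it may stay or jump to the parent site.

The *plain* path always stays at births. We have $\eta_t(z)=1$ if and only if some path of duration $t$ from $(z,t)$ ends at an initially occupied site.

From now on, time is measured along paths. Let $A_t$ be the set of endpoints of the paths issued from a finite set $A_0$. It is never empty if $A_0$ is not. We also use the *free system* on $N^{-1}\mathbb Z^p$, which has only field swaps and births. We set $q=p$ for the free system and $q=p-1$ for the half-space.

Let $P_t(z,z')$ be the expected number of paths from $z$ to $z'$. Then $P_t=e^{t\mathcal A}$, where $\mathcal A$ is the sum of two terms:

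- the generator of the plain path, with $d$ replaced by $d_N=d+r/(2pN^2)$;
- a potential equal to $r$ above the floor, $r-r/(2p)$ on the floor, and $0$ on the road.

The operator $\mathcal A$ is symmetric for the weight $\nu$ equal to $1$ in the field and $N$ on the road. Let $\omega$ equal $N$ on the floor and $1$ elsewhere. An *exponential weight* is a positive multiple of $e^{\theta\cdot z}$, where $|\theta|$ is bounded, and $\theta$ is horizontal in the half-space case.

**Lemma 3.1 (First moment).** *In both systems, for each fixed $K$:*

- **(M1)** *$P_t(e^{K|\cdot-z|})(z)\le Ce^{Ct}$. The probability that some path from $z$ moves by more than $R$ before time $t$ is at most $Ce^{Ct-KR}$.*
- **(M2)** *$P_t(z,z')\le Ce^{rt}\nu(z')\min\{1,N^{-p}(t\wedge1)^{-p/2}\}$.*
- **(M3)** *$P_t(\omega k)\le Ce^{Ct}(t\wedge1)^{-1/2}k$ for every exponential weight $k$.*
- **(M4)** *For $R\ge L$, outside an event of probability $e^{-R}$, all paths $\Gamma$ issued from a given unit cube satisfy $|\Gamma(t)-\Gamma(s)|\le C(t-s+R)$ for $0\le s\le t\le N$.*
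- **(M5)** *In the half-space, the plain path from height $y$ avoids the road during a time $S\ge1$ with probability at most $C(1+y)/\sqrt S$.*

Paths interact only through contacts. For an exponential weight $k$, set
$$\mathcal C(A)=\sum_{z,z'\in A,\ z\sim z'}\omega(z,z')\,k(z),$$
where $\omega(z,z')=N$ if $z$ is on the floor and $z'$ is on the road, and $\omega(z,z')=1$ otherwise.

**Lemma 3.2 (Contacts).** *For $t\geq0$,*
$$\int_0^t\mathbb E\,\mathcal C(A_s)\,ds\le Ce^{Ct}\big(|A_0|N^{-q}+N^{-1/2}\big)^{1/p}\,k(A_0).$$

**Lemma 3.3 (One time unit).** *Let $0\le\phi\le\min(1,k)$ and $|A_0|\le N^{q-\delta}$, with $0<\delta\le1/2$. Put $M=P_1\phi(A_0)$. Then*
$$M-\mathbb E\phi(A_1)\le CN^{-\delta/p}k(A_0),\qquad \mathbb E(\phi(A_1)-M)^2\le Ck(A_0)+CN^{-\delta/p}k(A_0)^2.$$

### 3.2. The hydrodynamic limit

**Proof of Theorem 2.1.** Let $F_s(A)=\prod_{a\in A}(1-\rho(t-s,a))$. By duality,
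$$\mathbb E\prod_{a\in A_0}(1-\eta_t(a))=\mathbb EF_t(A_t).$$
Apply $\partial_s$ plus the generator of $A_s$ to $F_s$.

Suppose first that the particles moved and branched independently. By (1.1) and Taylor's formula, each would contribute $O(1/N)$ off the floor and $O(1)$ on the floor.

The true generator differs from the independent one only through neighbouring particles. A swap between $a$ and $b$ changes the result by $O(N^2|\rho(a)-\rho(b)|^2)=O(1)$. A jump or a birth onto an occupied site changes it by at most its rate. Hence, taking $k=1$,
$$|\mathbb EF_t(A_t)-F_0(A_0)|\le C\int_0^t\mathbb E\big[N^{-1}\omega(A_s)+\mathcal C(A_s)\big]ds.$$
Now use (M3) and Lemma 3.2 with $|A_0|=1$ and $|A_0|=2$. ∎

### 3.3. Two channels and their exponential solutions

Fix a unit vector $e$, and let
$$\chi_N(\lambda)=2N^2\sum_j\big(\cosh(\lambda e_j/N)-1\big)=\lambda^2+O(N^{-2}).$$
We cut paths into *steps*, of displacement $X$ and duration $\tau$, which start at *nodes*. Let $\mu_N$ be the mean measure of the steps from a node, and let
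$$m_N(\lambda,s)=\int e^{\lambda e\cdot X-s\tau}d\mu_N.$$
By the strong Markov property, chains of $n$ consecutive steps have mean measure $\mu_N^{\otimes n}$.

*The field channel.* This concerns the free system. Nodes are sites at integer times, and steps last one time unit. Thus $m_N=\exp(d_N\chi_N+r-s)$. In this channel we write $\Lambda(\lambda)=d\lambda^2+r$, $\Lambda_N=d_N\chi_N+r$ and $\Phi_\lambda\equiv1$.

*The road channel* ($D>2d$, $e$ horizontal). Nodes are exit marks, and a step runs from one exit to the next. Let $\beta_N$, with positive real part, solve
$$d_N\big[\chi_N+2N^2(\cosh(\beta_N/N)-1)\big]+r=s.$$
Put $\Phi(0)=1$, and $\Phi(y)=a_Ne^{-\beta_N(y-1/N)}$ in the field. The function $e^{\lambda e\cdot x}\Phi(y)$ solves $\mathcal AF=sF$ throughout the field when
$$a_N=\frac{\alpha}{\alpha+d_NN(e^{\beta_N/N}-1)+r/(2pN)}.$$
By the Feynman–Kac formula, $a_N$ is the transform of the part of a step that precedes the entrance. The stay on the road contributes the factor $\alpha/(\alpha+s-D\chi_N)$. Therefore
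$$m_N=\frac{\alpha a_N}{\alpha+s-D\chi_N}=m+O(1/N).$$
The equation $m_N=1$ says exactly that $\mathcal AF=sF$ holds on the road as well.

Let $\lambda_0=\sqrt{r/(D-d)}$, which is smaller than $\sqrt{r/d}$. As $\lambda\downarrow\lambda_0$, we have $\Lambda=d\lambda^2+r+O((\lambda-\lambda_0)^2)$. So $\Lambda/\lambda$ decreases at first. It tends to infinity, and hence has an interior minimum $\lambda_*$.

Differentiate $m(\lambda,\Lambda(\lambda))=1$ twice. This shows that $-\Lambda''\partial_sm$ is the limiting variance of $e\cdot X-\Lambda'\tau$ under the tilted measure. It is positive, because $e\cdot X$ has variance at least $c\tau$ given the height trajectory.

The implicit function theorem now gives an analytic root $\Lambda_N=\Lambda+O(1/N)$ of $m_N=1$ in a fixed complex neighbourhood of $\lambda_*$. We call $\Phi_\lambda$ the corresponding function $\Phi$.

*Common notation.* Let $(\bar c,\bar\lambda,\bar\kappa)$ stand for $(c_K,\sqrt{r/d},\kappa_f)$ in the field channel and for $(c_*,\lambda_*,\kappa_r)$ in the road channel. Write $\Lambda''=\Lambda''(\bar\lambda)$. In both channels,
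$$\Lambda(\bar\lambda)=\bar c\bar\lambda,\qquad\Lambda'(\bar\lambda)=\bar c,\qquad\bar\kappa=\frac{\pi^2\bar\lambda\Lambda''}{2q^2},$$
and, for complex $\lambda$ near $\bar\lambda$,
$$P_t\big(e^{\lambda e\cdot z}\Phi_\lambda\big)=e^{t\Lambda_N(\lambda)}e^{\lambda e\cdot z}\Phi_\lambda.\tag{3.1}$$
All estimates are uniform in $e$.

## 4. The outer bound

### 4.1. Chains of steps

Let $\sigma=\bar c-\kappa/L^2$ and $\Delta=e\cdot X-\sigma\tau$. Let $S_n$ be the sum of $\Delta$ over the first $n$ steps of a chain.

**Lemma 4.1 (Fast chains are rare).** *Fix a channel and a node.*

1. *If $0<\kappa<\bar\kappa$, there is $w>q/\bar\lambda$ with the following property. The probability that $S$ leaves $[0,wL]$ through the top along some chain from the node is at most $CL^2N^{-\bar\lambda w}$.*
2. *If $\kappa=-1$, the probability that $S$ exceeds $R$ along some chain from the node is at most $CL^2e^{-\bar\lambda R}$.*

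**Proof of Lemma 4.1.** Let $\bar\tau=-\partial_sm>0$, evaluated at $(\bar\lambda,\bar c\bar\lambda)$, with $\bar\tau=1$ in the field channel. Expand $\lambda\mapsto m_N(\lambda,\sigma\lambda)$ near $\bar\lambda$. Under the measure $e^{\bar\lambda\Delta}\mu_N$:

- the total mass is $1+\bar\tau\bar\lambda\kappa L^{-2}+O(L^{-4})$;
- the first moment of $\Delta$ is $O(L^{-2})$;
- its second moment is $\bar\tau\Lambda''+O(L^{-2})$;
- its third absolute moment is bounded.

Thus, for $f\in C^3_b(\mathbb R)$,
$$\int e^{\bar\lambda\Delta}f(\zeta+\Delta/L)\,d\mu_N=f(\zeta)+\frac{\bar\tau}{L^2}\Big(\bar\lambda\kappa f+\frac{\Lambda''}2f''\Big)(\zeta)+O(L^{-3}).\tag{4.1}$$

If $\kappa<\bar\kappa$, choose $w>q/\bar\lambda$ and $a$ with $\sqrt{2\bar\lambda\kappa/\Lambda''}<a<\pi/w$. Take $f\ge0$ equal to $\cos(a(\zeta-w/2))$ on $[0,w]$. On that interval $f$ is bounded below, and (4.1) is at most $(1-cL^{-2})f$.

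Consequently, the expected sum of $e^{\bar\lambda S_n}$ over chains that stay in $[0,wL]$ for $n$ steps is at most $C(1-cL^{-2})^n$. Add one step and sum over $n$. A chain that leaves through the top has weight at least $N^{\bar\lambda w}$, which proves (1). For (2), argue in the same way with $f\equiv1$ and no strip. ∎

The lemma also applies, with the constants of the field channel, to two kinds of unit steps in the half-space.

*(a) Paths that avoid the road.* Give each path a sign, flipped by additional marks of rate $d_NN^2$ on the floor. Replace its height by $\pm(y-1/(2N))$. The mean measure of these unfolded steps is dominated by the free one. Unfolding does not decrease the length of a displacement.

*(b) Arbitrary paths, when $D<2d$ and $e$ is horizontal.* Condition on the height trajectory of a step, and let $\tau_0$ be its time on the road. The tilted mass is at most $e^{-r(2-D/d)\tau_0}$ times the free one, up to $O(N^{-2})$. The normalised mean and variance of $\Delta$ change by $O(\tau_0)$. So (4.1) acquires an extra term which is at most $-c\tau_0f+O(\tau_0/L)\le0$ on $[0,w]$. When $D=2d$, part (2) remains valid, since it uses only the mass.

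### 4.2. A speed limit for all paths

Let $\sigma_1=c_K-\kappa_1/L^2$ and $\sigma_2=c_*-\kappa_2/L^2$, with $0<\kappa_1<\kappa_f$ and $0<\kappa_2<\kappa_r$. If $D<2d$, take $\sigma_2=\sigma_1$. If $D=2d$, take $\sigma_1=\sigma_2=c_K+L^{-2}$.

Let $U$ be the norm whose unit ball is $\mathcal H(\sigma_1,\sigma_2)\cup-\mathcal H(\sigma_1,\sigma_2)$. Then $U(X)\le|X|/\sigma_1$ for all $X$, and $U(X)\le|X|/\sigma_2$ for horizontal $X$.

Put $T=L^5$. For a unit cube $Q$, let $\mathcal E(Q)\ge0$ be the supremum of $U(\text{displacement})-\text{duration}$ over the paths issued from $Q$ at time $0$ with duration at most $T$.

**Lemma 4.2 (One time slab).** *For all $R\ge0$,*
$$\mathbb P(\mathcal E>CL)\le N^{-c},\qquad\mathbb P(\mathcal E>CL^3)\le e^{-L^3},\qquad\mathbb P(\mathcal E>CT+R)\le e^{-R}.$$

**Proof of Lemma 4.2.** The last bound follows from (M1). For the other two, let $R=L$ and $R=2L^3$ respectively, and work on the event of (M4). All paths then stay in a box of side $CT$.

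A union bound over road sites and integer times shows that, outside probability $e^{-R}$, no stay on the road lasts longer than $CR$. By (M4), such stays, and pieces of duration at most one, have displacement $O(R)$.

During $[0,T]$, the box contains at most $N^qL^C$ nodes of each channel (in expectation, for exit marks). Take a net of $L^C$ directions with mesh $1/T$.

Suppose that a chain in the box has $S_n>wL$. From the node where $S$ is minimal, $S$ then leaves $[0,wL]$ through the top. By Lemma 4.1(1) and a union bound over nodes and directions, this has probability at most $L^CN^{q-\bar\lambda w}\le N^{-c}$. Outside this event, a piece of duration $t$ has displacement at most

- $\sigma_1t+CL$ if it avoids the road, by (a);
- $\sigma_2t+CL$ if it runs from an exit to an exit. For $D<2d$, this comes from (b).

Now cut any path at its first and last exits. The middle piece has horizontal displacement. Each of the two outer pieces consists of a part that avoids the road, possibly followed by one stay on the road. A path without exits is of this form too. Adding the bounds gives $\mathcal E\le CL$.

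For the second estimate, use Lemma 4.1(2) instead. Outside probability $e^{-R}$, the same pieces have displacement at most $(\bar c+L^{-2})t+CR$. This gives $\mathcal E\le CT/L^2+CR\le CL^3$. When $D=2d$, this argument with $R=L$ also gives the first estimate. ∎

**Proposition 4.3 (Speed limit).** *Let $\theta=L^{-5/2}$ and $t>0$. The probability that some path of duration $t$ issued from $Q$ has displacement $X$ with $U(X)\ge t+R$ is at most $(CT^p)^{\lceil t/T\rceil}e^{-\theta R}$.*

**Proof of Proposition 4.3.** The three bounds of Lemma 4.2 give
$$\mathbb Ee^{2\theta\mathcal E}\le C+N^{-c}e^{C\sqrt L}+e^{-L^3/2+CL^{5/2}}\le C.$$
Write $Q\to Q'$ if some path of duration $T$ joins these two unit cubes. By (M1), $\sum_{Q'}\mathbb P(Q\to Q')^{1/2}\le CT^p$. The Cauchy–Schwarz inequality then gives
$$\sum_{Q'}\mathbb E\big[e^{\theta\mathcal E(Q)};\,Q\to Q'\big]\le CT^p.$$
Cut the path at the multiples of $T$. The excesses $\mathcal E$ of the cubes that it visits add up to at least $R$. Distinct time slabs are independent. Markov's inequality, summed over the sequences of cubes, concludes. ∎

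### 4.3. Consequences

**Proof of the outer bound in Theorem 2.2.** An occupied site is joined by a path to the initial set. We have $\theta TL^{-9/4}=L^{1/4}\gg\log(CT^p)$. So, by Proposition 4.3, the probabilities $\mathbb P(\eta_n(z)=1)$ are summable over the integers $n$ and the sites with $U(z)\ge(1+L^{-9/4})(n-1)$.

At fixed $N$, a given site meets no mark during one time unit with positive probability. By the strong Markov property,
$$\mathbb P\big(\eta_t(z)=1\text{ for some }t\in[n-1,n]\big)\le C_N\,\mathbb P(\eta_n(z)=1).\tag{4.2}$$
Apply the Borel–Cantelli lemma, with $\kappa_1,\kappa_2$ close to $\kappa_f,\kappa_r$. ∎

**Proof of Theorem 2.3.** Part (1) follows from Theorem 2.1 and the theorem of [4] quoted in subsection 1.1.

For (2), note that $U(z)\ge1+\delta$, with $\delta>0$ independent of $N$. An occupied site in the ball requires a path with $U(X)\ge(1+\delta)t_N-C$, issued from one of boundedly many cubes. If $t_N\le T$, the first bound of Lemma 4.2 excludes this as soon as $t_N/L$ exceeds a large constant. If $t_N>T$, Proposition 4.3 excludes it. ∎

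## 5. The inner bound

### 5.1. Survival in a moving tube

**Lemma 5.1 (Tube).** *Fix a channel and $\kappa>\bar\kappa$, and let $\sigma=\bar c-\kappa/L^2$. There is $C_1$ with the following property. Let $z_0$ be a site, lying on the road in the road channel. There are adapted sets $B_0=\{z_0\},B_1,\dots$ such that:*

- *each point of $B_{n+1}$ is reached from $B_n$ by a path of duration one;*
- *each $z\in B_n$ satisfies $e\cdot(z-z_0)\ge\sigma n-C_1L$, and has height at most $L$ in the road channel;*
- *for every fixed $j$ and all large $N$, $\mathbb P(B_n\neq\emptyset)\ge L^{-C_1}$ for $n\le L^j$.*

**Proof of Lemma 5.1.** *Step 1: a subsolution.* Let $a=\sqrt{2\bar\lambda\kappa/\Lambda''}$, so that $\pi/a<q/\bar\lambda$. Choose $b\in(0,1/2)$ small, put $\vartheta=\arccos(-b)$, and choose $w$ with
$$2\vartheta/a<w<\min(q/\bar\lambda,\,2\pi/a).$$
Put $\lambda'=\bar\lambda+ia/L$ and $\zeta=e\cdot(z-z_0)-\sigma n-1$. Define
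$$k_n=e^{\bar\lambda\zeta},\qquad h_n=k_n\Phi_{\bar\lambda},\qquad g_n=\operatorname{Re}\big[e^{i\vartheta+\lambda'\zeta}\Phi_{\lambda'}\big]+bh_n-L^{-3}k_n.$$
Let $I=[-wL,L/a]$, and define
$$\mathcal T_n=\{\zeta\in I,\ g_n\ge L^{-3}h_n\},\qquad\phi_n=g_n\mathbf 1_{\mathcal T_n}.$$

In the road channel, $\Phi_{\lambda'}$ and $\Phi_{\bar\lambda}$ decay exponentially, so $g_n\ge0$ forces $y\le C\log L$. In both channels we therefore have, on $\mathcal T_n$,
$$\Phi_{\lambda'}/\Phi_{\bar\lambda}=1+O(\log L/L),\qquad\Phi_{\bar\lambda}\ge cL^{-3}.$$
On $I$, the function $\cos(\vartheta+a\zeta/L)+b$ is nonnegative exactly on $[-2\vartheta L/a,0]$, and its zeros are simple. Hence, on $\mathcal T_n$,
$$-2\vartheta L/a-C\log L\le\zeta\le C\log L,\qquad cL^{-6}k_n\le\phi_n\le Ck_n,\qquad N^{-\bar\lambda w}\le k_n\le L^C.\tag{5.1}$$
Also $\phi_0(z_0)\ge c/L$.

By the choice of $a$,
$$\Lambda_N(\lambda')-\sigma\lambda'=O(L^{-3}),\qquad\Lambda_N(\bar\lambda)-\sigma\bar\lambda=\kappa\bar\lambda L^{-2}+O(1/N).$$

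Next, $P_1k_{n+1}\le k_n+Ch_n$. This is immediate in the field channel, where $k_n=h_n$. In the road channel, $d\lambda_*^2+r<c_*\lambda_*$. So $(\mathcal A-\sigma\bar\lambda)k_n$ is nonpositive in the field and at most $Ch_n$ on the road. Duhamel's formula and (3.1) give the claim.

Using (3.1) again, we get $P_1g_{n+1}\ge g_n+cL^{-2}h_n$ on $\mathcal T_n$. Finally,
$$\phi_{n+1}\ge g_{n+1}-L^{-3}h_{n+1}-Ck_{n+1}\mathbf 1_{\{\zeta\notin I\}}.$$
The set $\mathcal T_n$ is at distance at least $cL$ from $\{\zeta\notin I\}$. By (M1), the last term therefore contributes at most $Ck_n/N$ after $P_1$ is applied. We conclude that
$$P_1\phi_{n+1}\ge\phi_n+cL^{-5}k_n\qquad\text{on }\mathcal T_n.\tag{5.2}$$

*Step 2: a supermartingale.* Let $\delta=\min\{1,q-\bar\lambda w\}/2$ and $W_{\max}=N^{\delta/(2p)}$. Given $B_n\subset\mathcal T_n$, let $B'$ consist of the points of $\mathcal T_{n+1}$ reached from $B_n$ in one time unit. Put $W'=\phi_{n+1}(B')$.

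If $W'\le W_{\max}$, set $B_{n+1}=B'$. Otherwise, delete points until the weight lies in $[W_{\max}/2,W_{\max}]$. Write $W_n=\phi_n(B_n)$ and $K_n=k_n(B_n)$.

By (5.1), $K_n\le CL^6W_{\max}$ and $|B_n|\le N^{q-\delta}$. So Lemma 3.3 applies to $\phi_{n+1}/L^C$. Let $M=P_1\phi_{n+1}(B_n)$. Conditionally on the past, (5.2) and that lemma give
$$M\ge W_n+cL^{-5}K_n,\qquad\mathbb E[M-W']\le L^CN^{-\delta/p}K_n,\qquad\mathbb E(W'-M)^2\le L^CK_n.$$

Let $\psi(W)=(1+\epsilon W)^{-1}$. For $W'\ge0$,
$$\psi(W')\le\psi(M)+\frac{\epsilon(M-W')+\epsilon^2(W'-M)^2}{(1+\epsilon M)^2}.$$
It follows that
$$\mathbb E\psi(W')-\psi(W_n)\le\frac{\epsilon K_n}{(1+\epsilon M)^2}\big(-cL^{-5}+L^CN^{-\delta/p}+\epsilon L^C\big).$$
This is nonpositive if $\epsilon$ is a sufficiently negative power of $L$. Deleting points raises $\psi$ by at most $\psi(W_{\max}/2)$. Hence
$$\mathbb P(B_n=\emptyset)\le\mathbb E\psi(W_n)\le\psi(c/L)+n\,\psi(W_{\max}/2)\le1-L^{-C_1}.\qquad∎$$

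### 5.2. Moves at the optimal speeds

Now let $\sigma_1=c_K-\kappa_1/L^2$ and $\sigma_2=c_*-\kappa_2/L^2$, with $\kappa_1>\kappa_f$ and $\kappa_2>\kappa_r$. When $D\le2d$, take $\sigma_2=\sigma_1$.

**Lemma 5.2 (Moves).** *Fix $K>0$. There are $T_1,T_2,Y$, bounded by powers of $L$, with the following properties.*

- **(F)** *For every unit vector $e$, the paths of duration $T_1$ from a site satisfy $\mathbb E\max e\cdot X\ge\sigma_1T_1$. This holds in the free system, and in the half-space from any height above $Y$.*
- **(R)** *If $D>2d$ and $e$ is horizontal, the paths of duration $T_2$ from any height at most $Y$ satisfy $\mathbb E\max(e\cdot X-K|X_y|)\ge\sigma_2T_2$.*

**Proof of Lemma 5.2.** Since $\kappa_1$ and $\kappa_2$ are arbitrary, we may lose $O(L^{-3})$ in the speeds. By (M1), the maximal displacement in a time $t\geq1$ has $L^2$ norm $O(t)$. We may therefore ignore events of probability $L^{-8}$. In particular, we work on the event of (M4) with $R=L$.

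For (F), run the tube process. If it dies, follow the plain path for one time unit from a point of its last nonempty set, and start again. Each attempt reaches the time horizon with conditional probability at least $L^{-C_1}$. Outside probability $e^{-L}$, there are at most $L^{C_1+1}$ attempts.

Each attempt loses at most $CL$ compared with motion at speed $\sigma_1$. So $T_1=L^{C_1+5}$ suffices. For the half-space, take $Y=CT_1$. By (M4), the free paths then stay above the floor with probability at least $1-e^{-T_1}$.

For (R), precede each attempt by a wait, during which the plain path is followed until it reaches the road. Every wait starts at height at most $Y$. Choose a power $S$ of $L$ with $L^{C_1+1}Y/\sqrt S\le L^{-9}$. By (M5), we may assume that no wait lasts longer than $S$.

The total loss is then at most $CSL^{C_1+1}$, and the final height is at most $CS$. So $T_2=SL^{C_1+5}$ suffices. ∎

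### 5.3. Following a prescribed route

For the rest of this section $N$ is fixed, and constants may depend on it.

**Lemma 5.3 (Tracking).** *Let $\gamma$ be a curve on $[0,\infty)$ and $z$ a site. Assume one of the following.*

1. *The system is free, and the Lipschitz constant of $\gamma$ is less than $\sigma_1$.*
2. *The system is the half-space, $D>2d$, the curve $\gamma$ lies on the road, and its Lipschitz constant is less than $\sigma_2$.*

*Then there is a path $\Gamma$ from $z$ such that, for all $t$ and $R$,*
$$\mathbb P\Big(\sup_{s\le t}|\Gamma(s)-\gamma(s)|>C|z-\gamma(0)|+R\Big)\le C(1+t)e^{-cR}.$$
*The constants depend on $\gamma$ only through a bound on its Lipschitz constant.*

**Proof of Lemma 5.3.** We use Hajek's drift theorem [11]. Let $V_n\geq0$ be an adapted sequence whose increments have uniformly exponential conditional tails. If their conditional mean is at most $-c$ whenever $V_n\ge C$, then $\mathbb P(V_n\ge V_0+R)\le C'e^{-c'R}$ uniformly in $n$.

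We build $\Gamma$ by concatenating the maximising paths of Lemma 5.2. The exponential tails, including those within a move, come from (M1).

In case (1), take $V=|\Gamma-\gamma|$, and make the move (F) towards the current point of $\gamma$. For $e=Z/|Z|$ we have
$$|Z-X|\le|Z|-e\cdot X+\frac{|X|^2}{2|Z|}.$$
So the drift is negative when $V$ is large.

In case (2), write $\Gamma=(x,y)$ and take $V=|x-\gamma|+Ky$. If $y>Y$, make the move (F) downwards. Its mean horizontal length is at most a constant times $T_1$, and this constant does not depend on $N$. So the drift is negative for a large $K$, fixed before $N$. If $y\le Y$, make the move (R) towards $\gamma$. The same inequality gives a negative drift when $V$ is large. ∎

A free path that stays above height $2/N$ is also a path of the half-space, if the two systems are built from the same marks there. Moreover, in forward time, the descendants of a particle in the free system have the same law as its paths. Case (1) thus applies to forward particles as long as they stay above that height.

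### 5.4. Joining the paths to the population

**Proof of the inner bound in Theorem 2.2.** Apply Lemma 5.3(1) to a forward particle at a large height, with $\gamma$ rising at speed $\sigma_1/2$. Summing the bound over integer times shows that, with positive probability, a line of descendants never approaches the floor. Any nonzero configuration can produce such a particle. Hence survival has positive probability.

Fix $\delta>0$, a large $t$, and a site $z\in(1-\delta)t\,\mathcal H(\sigma_1,\sigma_2)$. Put $\ell=t^{1/(p+6)}$ and $s_0=\ell^{p+5}$, so that $s_0=o(t)$. We claim that
$$\mathbb P\big(\eta_{\ell^4}\not\equiv0,\ \eta_t(z)=0\big)\le Ce^{-c\ell}.\tag{5.3}$$
Let $a_j$, for $1\le j\le\ell^{p+2}$, be points on a line of the road through the origin, spaced $\ell^2$ apart and within distance $\ell^{p+4}$ of the origin. Let $e_p$ be the vertical unit vector. In Steps 1 and 2 we discard events of total probability $Ce^{-c\ell}$.

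*Step 1: the population on $[0,s_0]$.* By the gambler's ruin estimate, any particle has a descendant that reaches height $4\ell$ within time $\ell^2$ with probability at least $c/\ell$. If the population is alive at time $\ell^4$, it has had about $\ell^2$ such trials. So one particle reaches height $4\ell$ at a stopping time before $\ell^4$.

By Proposition 4.3 and (4.2), this particle is within distance $C\ell^4$ of the origin. For each $j$, apply Lemma 5.3(1) along the segment from it to $a_j+4\ell e_p$, and let the curve rest there. At time $s_0$, we obtain an occupied site $a_j'$ within distance $2\ell$ of $a_j+4\ell e_p$.

*Step 2: the paths from $(z,t)$ down to time $s_0+\ell^2$.* Write $z=z_1+z_2$, where $z_2$ is on the road, $|z_i|\le\sigma_it_i$, and $t_1+t_2\le(1-\delta)t$.

As in Step 1, the plain path reaches height $4\ell$ within time $\ell^4$, and it moves by at most $C\ell^4$ meanwhile. Track the segment from there to $z_2+4\ell e_p$, using Lemma 5.3(1). Then track the road from $z_2$ to $a_j$, using Lemma 5.3(2), and rest at $a_j$. When $D\le2d$, track instead a single segment to $a_j+4\ell e_p$.

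These journeys fit in the time available, at speeds $(1-\delta/2)\sigma_i$. For each $j$, we obtain a path that ends at time $s_0+\ell^2$ at a site $b_j$ within distance $C\ell$ of $a_j$.

*Step 3: the junction.* Condition on all the marks outside $[s_0,s_0+\ell^2]$. With probability at least $c/\ell$, the plain path from $b_j$ is at a height of at least $\ell$ at some time before $\ell^2/2$, having moved by at most $C\ell$.

Now use the lower heat kernel bound for simple random walk killed outside a box. Conditionally on the above, with probability at least $c\ell^{-p}$, the path is at $a'_j$ at time $s_0$ and has stayed within distance $C\ell$ of $a_j$.

For distinct $j$, these events depend on disjoint sets of marks. Any one of them implies $\eta_t(z)=1$. They all fail with probability at most
$$(1-c\ell^{-p-1})^{\lfloor\ell^{p+2}\rfloor}\le e^{-c\ell}.$$
This proves (5.3).

The argument for (4.2) applies to empty sites as well. There are $O(t^p)$ sites to consider at time $t$, so the Borel–Cantelli lemma applies. Almost surely on survival, every site of $(1-2\delta)t\,\mathcal H(\sigma_1,\sigma_2)$ is occupied for all large $t$. Take $\kappa_1,\kappa_2$ close to $\kappa_f,\kappa_r$, and $\delta=L^{-3}$. This completes the proof of Theorem 2.2. ∎

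## Appendix

### A.1. Some tools and basic estimates

**Proof of Lemma 3.1.** We treat the half-space. The free case is simpler.

(M1) The function $f(z')=\prod_j\cosh(K(z'_j-z_j))$ satisfies $\mathcal Af\le Cf$. At the floor, the upward difference is negative or $O(f/N^2)$, and the entrance term is $O(f)$. Hence $e^{-Ct}$ times the sum of $f$ over all paths is a supermartingale. Optional stopping gives both claims.

(M2) and (M3). The potential is at most $r$. Given the height trajectory, the horizontal coordinates are independent simple random walks, run for a time comparable to $N^2t$. It therefore suffices to show that the kernel of the height satisfies
$$Q_t(y,y')\le \frac{C\nu(y')}{N\sqrt{t\wedge1}}.$$
By reversibility and the Cauchy–Schwarz inequality, we may take $y=y'$. The bound is trivial on the road.

In the field, take $f$ of norm one in $\ell^2(\nu)$, and let $g=Q_tf$. The spectral theorem bounds the discrete gradient in the field by $\|\nabla g\|_2\le C/(N\sqrt t)$. Hence
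$$g(y)^2\le2\|g\|_2\|\nabla g\|_2\le \frac{C}{N\sqrt t}.$$
The supremum of $g(y)^2$ over $f$ is $Q_{2t}(y,y)$.

(M4) Apply (M1) to the starting sites, which confines all paths to a box of side $C(N+R)$. Then apply it to all sites of this box and all pairs of integer times. The number of cases is polynomial in $N$ and $R$.

(M5) For the plain path killed at its entrance, $h(y)=y-1/N+d/\alpha$ is harmonic, and the generator applied to $h^2$ is at least $d$. So $h$ reaches a level $H\geq1$ with probability at most $h(y)/H$. The mean time until this happens or the path is killed is at most $CHh(y)$. Take $H=\sqrt S$. ∎

### A.2. Proof of the second moment estimates

For bounded $f\ge0$, we first show that
$$\mathbb E\sum_{a\ne b\in A_s}f(a)f(b)\le P_sf(A_0)^2+2r\,P_sf(A_0)\int_0^s\|P_tf\|_\infty dt.\tag{A.1}$$
Let $f_t=P_{s-t}f$ and $G_t(A)=\sum_{a\ne b\in A}f_t(a)f_t(b)$. For independently branching particles, the drift of $G_t$ comes only from newly created pairs. It is at most $2r\|f_t\|_\infty f_t(A)$.

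The true drift is no larger, for two reasons. Merging two particles decreases $G_t$. On an edge with both ends $a,b$ occupied, a swap changes nothing, whereas independent jumps contribute a positive multiple of $(f_t(a)-f_t(b))^2$. Since $\mathbb Ef_t(A_t)\le P_sf(A_0)$, (A.1) follows.

**Proof of Lemma 3.2.** Let $n_s(z)=\sum_{a\in A_0}P_s(a,z)$. Apply (A.1) to $f=\mathbf 1_z/\nu(z)+\mathbf 1_{z'}/\nu(z')$. By (M2),
$$\mathbb P(z,z'\in A_s)\le Ce^{Cs}\big[\nu(z')n_s(z)+\nu(z)n_s(z')\big]\Big(\frac{|A_0|}{N^p(s\wedge1)^{p/2}}+\frac{L}{N^2}\Big).$$
For each type of neighbouring pair, $\omega(z,z')$ times the square bracket is at most
$$N^{p-q}\big[\omega(z)n_s(z)+\omega(z')n_s(z')\big].$$
We also have the trivial bound $\mathcal C(A)\le C(\omega k)(A)$. Put $\epsilon=|A_0|N^{-q}+N^{-1/2}$. By (M3),
$$\mathbb E\,\mathcal C(A_s)\le Ce^{Cs}(s\wedge1)^{-1/2}\min\{1,\epsilon(s\wedge1)^{-p/2}\}\,k(A_0).$$
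Integrate in $s$, splitting at $s=\epsilon^{2/p}\wedge1$. ∎

**Proof of Lemma 3.3.** The process $P_{1-s}\phi(A_s)$ would be a martingale if no jump or birth landed on an occupied site. Each such event, landing on $z'$, loses $P_{1-s}\phi(z')\le Ck(z')$. Hence
$$0\le M-\mathbb E\phi(A_1)\le C\int_0^1\mathbb E\,\mathcal C(A_s)\,ds,$$
and Lemma 3.2 gives the first bound.

By (A.1) and $\phi\le1$, we have $\mathbb E\phi(A_1)^2\le M^2+CM$. Therefore
$$\mathbb E(\phi(A_1)-M)^2\le CM+2M\big(M-\mathbb E\phi(A_1)\big).$$
Since $M\le Ck(A_0)$, the second bound follows. ∎

## Table of notations

| Notation | Description |
|---|---|
| $V_N$, $L$ | Lattice, $\log N$ |
| $c_K$, $c_*$ | Field and road speeds of the PDE |
| $\kappa_f$, $\kappa_r$ | Brunet–Derrida constants |
| $\mathcal W$, $\mathcal H$, $\mathcal H_N$ | PDE shape, Huygens shape, corrected Huygens shape |
| $A_t$, $P_t$, $\mathcal A$ | Endpoints of paths, first moment semigroup, its generator |
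| $q$, $\bar c$, $\bar\lambda$, $\bar\kappa$ | Parameters of a channel |
| $\mathcal C$, $\mathcal E$ | Contact functional, excess over the speed limit |
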